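\documentclass[3p,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\EX}{\mathrm{E}^X}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\,|\,}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}
\begin{frontmatter}
\title{\bf Honest and sharp adaptive credible balls without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bayesian uncertainty quantification for the $L^2$-norm in the signal-in-white-noise model, for signals in a Sobolev ball of regularity $D$. Szab\'o, van der Vaart and van Zanten showed that standard hierarchical priors fail in this problem. They obtained asymptotically honest, rate adaptive sets by blowing up the credible balls of a risk based empirical Bayes method. We construct one proper prior, depending neither on the sample size nor on the level, whose ordinary credible balls are honest at every sample size and every level $1-\gamma\ge1/2$. Their radius adapts with Pinsker's constant to every regularity in $[D,2D)$, and has the smallest possible order for every regularity from $2D$ on. In the other direction we show that an honest prior cannot believe in the model. If a prior with finite second moment charges a smaller Sobolev ball of regularity $D$, then the worst-case coverage of its credible balls tends to zero along a subsequence.
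\end{abstract}
\end{frontmatter}

\section{Introduction}

A posterior distribution comes with its own statement of accuracy: a ball around the posterior mean that carries a prescribed posterior probability. We ask whether this statement can be correct in the frequentist sense, uniformly over a smoothness class, while the ball is as small as a confidence ball can be. We work in the signal-in-white-noise model
\begin{align}
X_i=\theta_{0,i}+n^{-1/2}Z_i,\qquad i=1,2,\ldots,\label{model}
\end{align}
with independent standard normal $Z_i$ and $\theta_0\in\ell^2$. Smoothness is measured by the Sobolev balls
\[
S^\beta(M)=\Big\{\theta\in\ell^2:\ \sum_i i^{2\beta}\theta_i^2\le M\Big\}.
\]
Random sets $\hat C_n$ are \emph{asymptotically honest} over $\Theta$ at level $1-\gamma$ if $\liminf_n\inf_{\theta_0\in\Theta}\PP_{\theta_0}(\theta_0\in\hat C_n)\ge1-\gamma$.

The frequentist limits are well understood \cite{Li,BD,JL,CL,RV,BN}. A ball that is honest over $S^D(M)$ cannot have squared radius of smaller order than
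\begin{align}
n^{-2\beta/(1+2\beta)}\vee n^{-4D/(1+4D)}\label{rate}
\end{align}
uniformly over $S^\beta(M)$, $\beta\ge D$. This order is attained by estimating the loss of an adaptive estimator. Thus the estimation rate can be reached exactly when $\beta\in[D,2D]$.

Szab\'o, van der Vaart and van Zanten \cite{SVZ} asked whether Bayesian methods reach these limits. For the priors $\bigotimes_iN(0,i^{-1-2\alpha})$ they proved that neither maximizing the marginal likelihood over $\alpha$ nor putting a hyper-prior on $\alpha$ does so. Their positive result (Theorem 2.3 of \cite{SVZ}) selects $\alpha$ through an estimate of the bias and then multiplies the radius of the credible ball by a constant $L$. The resulting sets are asymptotically honest and rate adaptive over $[D,2D]$. However, they do not come from a full Bayes procedure, the selection of $\alpha$ depends on $\gamma$, and the factor $L$ in the theorem grows with $M$ and exceeds $100$ already for $D=1$.

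Later work on adaptive credible sets has mostly removed difficult signals from the model. Coverage of blown up credible balls is known under the polished tail condition and its relatives \cite{SVZ2,SV,RS}, for hierarchical priors as well (see the rejoinder to \cite{SVZ2}), and under the excessive bias restriction \cite{Bel}. Credible sets of a different shape are treated in \cite{Ray} under self-similarity. Nickl and Szab\'o \cite{NS} give a frequentist ball for self-similar signals and point out that the usual likelihood based Bayesian methods fall short of the information theoretic limits. Undersmoothing Gaussian priors cover without blow-up, but they do not adapt \cite{KVZ}. We know of no prior whose credible balls have been shown to be honest over a whole Sobolev ball and adaptive over $[D,2D]$, with or without blow-up.

We show that there is such a prior, and that no blow-up is needed. The prior is proper and depends neither on $n$ nor on $\gamma$. Its credible balls have coverage at least $1-\gamma$ over $S^D(M)$ for \emph{every} $n$ and every $\gamma\le1/2$. The squared radius equals the realized loss of the posterior mean up to a term of the order $n^{-4D/(1+4D)}$. It therefore attains \eqref{rate} for all $\beta\ge D$, and for $\beta<2D$ it attains the optimal constant. A variant of the prior does not use $M$.

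Our second result identifies an obstruction that applies to arbitrary priors with a finite second moment. If such a prior gives positive mass to $S^D(M')$ for some $M'<M$, then its credible balls are not honest over $S^D(M)$, whether or not they adapt.

Several ingredients come from earlier work. Blockwise Gaussian scale mixtures were used by Gao and Zhou \cite{GZ} to obtain exact contraction rates. Blocks of vanishing relative length are the standard route to Pinsker's constant \cite{CT}; Yano and Komaki \cite{YK} combine them with Stein's prior. The relation between posterior risk and unbiased risk estimation, which motivates our choice of mixing density, is familiar from the theory of loss estimation \cite{FW}. The negative result uses a bound on posterior covariances of the kind that occurs in stochastic localization \cite{Eld,EM}, and the second order Stein formula \cite{St,BZ}.

Section \ref{sec:main} describes the prior and states the results. The positive result is proved in Section \ref{sec:pos} and the negative one in Section \ref{sec:neg}. Section \ref{sec:lem} contains the proofs of the lemmas, and the remaining short proofs are in Section \ref{sec:app}.

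\subsection{Notation}
We write $\|\cdot\|$ for the $\ell^2$-norm, $\theta_I$ for the restriction of $\theta$ to a set $I$ of indices, and $x_+$, $x_-$ for the positive and negative parts of $x$. The law of $X$ in \eqref{model} is $\PP_{\theta_0}$, and $\|\cdot\|_q$ is the norm of $L^q(\PP_{\theta_0})$, always with $q\ge2$. Expectation under the posterior is denoted by $\EX$. We say that $T_n=O_P(a_n)$ uniformly over $\Theta_n$ if $\limsup_n\sup_{\theta_0\in\Theta_n}\PP_{\theta_0}(|T_n|>xa_n)\to0$ as $x\to\infty$.

\section{Main results}\label{sec:main}

\subsection{The prior}
For a prior $\Pi$ on $\ell^2$ with $\int\|\theta\|^2\dd\Pi<\infty$, let $\hat\theta_n$ be the posterior mean. Let $\hat r_{n,\gamma}$ be the smallest $r$ such that $\Pi(\|\theta-\hat\theta_n\|\le r\given X)\ge1-\gamma$. The credible ball is
\begin{align}
\hat C_{n,\gamma}=\{\theta:\ \|\theta-\hat\theta_n\|\le\hat r_{n,\gamma}\}.\label{ball}
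\end{align}

For $j\ge0$ put $d_j=2^j$ and $B_j=\{d_j,\ldots,2d_j-1\}$. Let $m_j$ be the largest power of two not exceeding $j+1$. Cut the block $B_j$ into $m_j$ intervals of length $p_j=d_j/m_j$. We call these \emph{cells} and denote their collection by $\mathcal I_j$. Fix $D>0$ and numbers $\omega_j$ with
\begin{align}
1\le\omega_j\le\omega_{j+1}\le2^D\omega_j.\label{omega}
\end{align}
For $j\ge0$ and $I\in\mathcal I_j$ take independent variables $\eta_j$, $\eta_I'$ and $\zeta_I$. The first two have density $2(1+x)^{-3}$ on $(0,\infty)$, and $\zeta_I$ is Bernoulli with success probability $\eps_j=e^{-(j+1)^2}$. Given these variables, let the coordinates be independent with
\begin{align}
\theta_i\sim N\big(0,\ \omega_jd_j^{-1-2D}(\eta_j+\zeta_I\eta_I')\big),\qquad i\in I\in\mathcal I_j.\label{prior}
\end{align}
Since $\eta_j$ and $\eta_I'$ have mean one, $\int\|\theta\|^2\dd\Pi\le2\sum_j\omega_jd_j^{-2D}<\infty$.

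Informally, the prior works as follows. In a block where the data are informative, the density of the common variance $\eta_j$ is nearly flat. The likelihood equation for $\eta_j$ then forces the posterior spread in the block to agree with the loss. In the last informative blocks the data cannot exclude a signal of squared norm $\sqrt{d_j}/n$. The posterior keeps that much spread, which pays for all the errors in the other blocks. The terms $\zeta_I\eta_I'$ let the shrinkage vary within a block, as Pinsker's constant requires, but they are switched on only when the data call for it.

\subsection{Coverage and size}
By Pinsker's theorem \cite{Pin} the minimax risk over $S^\beta(M)$ is asymptotic to
\[
\rho_n(\beta,M)=\big((1+2\beta)M\big)^{1/(1+2\beta)}\Big(\frac{\beta}{(1+\beta)n}\Big)^{2\beta/(1+2\beta)}.
\]

\begin{theorem}\label{thm:main}
For every $D>0$ there is a constant $A=A(D)$ such that, for every $M\ge1$, the prior \eqref{prior} with $\omega_j\equiv AM$ has the following properties.
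\begin{itemize}
\item[(i)] For every $n\ge1$ and every $\gamma\in(0,1/2]$,
\[
\inf_{\theta_0\in S^D(M)}\PP_{\theta_0}(\theta_0\in\hat C_{n,\gamma})\ge1-\gamma.
\]
\item[(ii)] Let $\beta\in[D,2D)$ and $M'>0$, with $M'\le M$ if $\beta=D$. For all $\gamma\in(0,1/2]$ and $\eps>0$,
\[
\sup_{\theta_0\in S^\beta(M')}\PP_{\theta_0}\big(\hat r_{n,\gamma}^2>(1+\eps)\rho_n(\beta,M')\big)\to0.
\]
\item[(iii)] For $\beta\ge2D$, $M'>0$ and $\gamma\in(0,1/2]$ we have $\hat r_{n,\gamma}^2=O_P(n^{-4D/(1+4D)})$ uniformly over $S^\beta(M')$.
\end{itemize}
\end{theorem}

The bound $M$ can be removed from the construction.

\begin{theorem}\label{thm:unknown}
Let $\omega_j$ satisfy \eqref{omega}, with $\omega_j\to\infty$ and $\log\omega_j=o(j)$. Then for every $M>0$ there is an $n_0$ such that (i) holds for all $n\ge n_0$ and all $\gamma\in(0,1/2]$. Assertion (ii) holds for all $\beta\in[D,2D)$ and $M'>0$. Assertion (iii) holds with an additional factor $\omega_{K_n}^{1/(1+4D)}$, where $K_n=O(\log n)$ is given in \eqref{K}.
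\end{theorem}

Both theorems are deduced in Section \ref{sec:app} from a statement that does not refer to smoothness. Define
\begin{align}
K=K_n=\max\{j\ge0:\ 2^{j(2D+1/2)}\le n\omega_j\},\qquad \tau_n=\frac{2^{K/2}}{n}\le\omega_K^{\frac1{1+4D}}n^{-\frac{4D}{1+4D}}.\label{K}
\end{align}
For an integer $h\le K$ let
\[
\Theta_n=\Big\{\theta:\ n\|\theta\|^2\le e^{K^2},\quad n\sum_{i\ge2^{K-h}}\theta_i^2\le2^{(K-h)/2}\Big\}.
\]
The smallest risk of a linear estimator with constant weights on the cells is
\[
\mathcal R_n(\theta)=\sum_I\frac{|I|\,\|\theta_I\|^2}{|I|+n\|\theta_I\|^2}=\sum_I\min_{c\in[0,1]}\Big((1-c)^2\|\theta_I\|^2+c^2\frac{|I|}n\Big).
\]

\begin{theorem}\label{thm:general}
For every $D>0$ there is an integer $h\ge2D+1$ such that the following holds for the prior \eqref{prior}, for every sequence satisfying \eqref{omega} and every $\gamma\in(0,1/2]$. Whenever $K_n\ge h$,
\begin{align}
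\inf_{\theta_0\in\Theta_n}\PP_{\theta_0}(\theta_0\in\hat C_{n,\gamma})\ge1-\gamma.\label{cover}
\end{align}
Moreover, uniformly over $\Theta_n$,
\begin{align}
\hat r_{n,\gamma}^2=\|\hat\theta_n-\theta_0\|^2+O_P(\tau_n)=\mathcal R_n(\theta_0)+O_P(\tau_n).\label{size}
\end{align}
\end{theorem}

\begin{proof}
See Section \ref{sec:pos}.
\end{proof}

No confidence ball, Bayesian or not, does better in (ii) or (iii). The arguments for this are standard (see \cite{Pin,CL,RV}), and we record them in the form we need.

\begin{proposition}\label{prop:lower}
Consider any sequence of random balls, with radii $r_n$.
\begin{itemize}
\item[(a)] If they are asymptotically honest over $S^\beta(M)$ at level $1-\gamma$, then for every $\eps>0$
\[
\liminf_n\sup_{\theta_0\in S^\beta(M)}\PP_{\theta_0}\big(r_n^2>(1-\eps)\rho_n(\beta,M)\big)\ge1-\gamma.
\]
\item[(b)] If they are asymptotically honest over $S^D(M)$ at level $1-\gamma>1/2$, then for a constant $c=c(D,\gamma)>0$
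\[
\liminf_n\PP_0\big(r_n^2\ge cM^{1/(1+4D)}n^{-4D/(1+4D)}\big)\ge1/2-\gamma.
\]
\end{itemize}
\end{proposition}

Since $\mathcal R_n(0)=0$, part (b) shows that the remainder in \eqref{size} has the right order, in $M$ as well as in $n$, for the prior of Theorem \ref{thm:main}. It also shows that the additional factor in Theorem \ref{thm:unknown}, which can be made to diverge arbitrarily slowly, cannot be bounded.

\subsection{Priors that charge the model}
Under the priors of Theorems \ref{thm:main} and \ref{thm:unknown}, the sum $\sum_ii^{2\beta}\theta_i^2$ has finite mean for every $\beta<D$. For $\beta=D$ it is almost surely infinite, as it dominates $\sum_j\eta_j\chi^2_{d_j}/d_j$ for independent chi-square variables $\chi^2_{d_j}$. So these priors just miss the model for which they are honest. The next theorem shows that they have to.

\begin{theorem}\label{thm:neg}
Let $\Pi$ be any prior on $\ell^2$, not depending on $n$, with $\int\|\theta\|^2\dd\Pi<\infty$. If $\Pi(S^D(M'))>0$ for some $M'<M$, then for every $\gamma\in(0,1)$
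\[
\liminf_{n\to\infty}\ \inf_{\theta_0\in S^D(M)}\PP_{\theta_0}(\theta_0\in\hat C_{n,\gamma})=0.
\]
\end{theorem}

\begin{proof}
See Section \ref{sec:neg}.
\end{proof}

The theorem applies in particular to the hierarchical priors of \cite{SVZ} whenever the hyper-prior charges $(D,2D]$. It does not contain Theorem 2.2 of \cite{SVZ}, which concerns only those priors but allows a blow-up factor.

\subsection{Discussion}
The failure of hierarchical Bayes in \cite{SVZ} is thus not a defect of likelihood based adaptation as such. A hyper-prior on the regularity extrapolates smoothness from low to high frequencies. The prior \eqref{prior} makes the blocks independent, and keeps the possibility of a rough tail at every sample size.

We do not claim that the coverage is exactly $1-\gamma$. The balls may be conservative, although by \eqref{size} this affects the radius only in second order when $\beta<2D$. We do not know whether a fixed prior can combine adaptation with uniformly exact asymptotic coverage. The constant $A(D)$ in the proof is large and we have not tried to optimize it. For $\beta\ge2D$ we determine the optimal order of the radius but not the optimal constant.

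\section{Proof of Theorem \ref{thm:general}}\label{sec:pos}

Throughout this section and Section \ref{sec:lem} we assume $K\ge h\ge7$ and $\theta_0\in\Theta_n$. Constants $c,C$ depend only on $D$, and $C_q$ only on $D$ and $q$. In particular they do not depend on $h$, which is chosen last.

Put $Y=\sqrt nX$, $\mu=\sqrt n\theta$, $\mu_0=\sqrt n\theta_0$, $\hat\mu=\sqrt n\hat\theta_n$ and $\sigma_j=n\omega_jd_j^{-1-2D}$. From one $j$ to the next, $\sigma_j\sqrt{d_j}$ decreases by a factor between $2^{D+1/2}$ and $2^{2D+1/2}$, and it is at least one if and only if $j\le K$. Hence
\begin{gather}
2^{-(2D+1)j}\le\sigma_j\le C2^{(2D+1)K}\qquad(j\ge0),\label{sig1}\\
\sigma_j\sqrt{d_j}\ge2^{-(2D+1/2)(j-K)},\qquad\sigma_jd_j\le C\sqrt{d_K}\,2^{-D(j-K)}\qquad(j\ge K).\label{sig2}
\end{gather}
The blocks are independent under the posterior. For a cell $I$ let $\lambda_I=\|\mu_{0,I}\|^2$. For the block $B_j$ define
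\begin{gather*}
L_j=\|(\mu_0-\hat\mu)_{B_j}\|^2,\qquad\Delta_j=\|(\mu-\hat\mu)_{B_j}\|^2,\qquad V_j=\EX\|\mu_{B_j}\|^2,\\
\lambda_j=\sum_{I\in\mathcal I_j}\lambda_I,\qquad R_j=\sum_{I\in\mathcal I_j}\frac{p_j\lambda_I}{p_j+\lambda_I},\qquad H_j=(j+K+1)^3.
\end{gather*}
Let $L=\sum_jL_j$ and $\Delta=\sum_j\Delta_j$. We have $\sum_jR_j=n\mathcal R_n(\theta_0)$, $R_j\le\lambda_j$ and
\[
V_j=\EX\Delta_j+\|\hat\mu_{B_j}\|^2.
\]
With $J=K-h$, the definition of $\Theta_n$ gives $\sum_{j\ge J}\lambda_j\le\sqrt{d_J}$.

We use four lemmas, proved in Section \ref{sec:lem}. The first compares the loss with the oracle risk, and the second compares the posterior distance to $\hat\mu$ with the loss.

\begin{lemma}\label{lem:loss}
For every $j$ there is a random variable $\tilde L_j$ with $\|L_j-\tilde L_j\|_q\le C_qH_j$ and $\|\tilde L_j-R_j\|_q\le C_q\min(\sqrt{d_j},R_j)$.
\end{lemma}

\begin{lemma}\label{lem:calib}
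For $j\le K$ we have $\big\|\EX|\Delta_j-L_j|\big\|_q\le C_q(\sqrt{d_j}+H_j)$.
\end{lemma}

The other two lemmas bound the posterior spread in the high blocks from below and from above.

\begin{lemma}\label{lem:pad}
There are statistics $\Gamma_j\ge0$ with $\|\Gamma_j\|_q\le C_q\sqrt{d_j}$ such that, for $0<x\le d_j^{-1/2}$,
\[
\Pi(\Delta_j\ge xd_j/4\given X)\ge
\begin{cases}
0.9\big(1-x(2\Gamma_j+14\sqrt{d_j})\big),&j=K,\\
c\,e^{-x\Gamma_j}\,x\sigma_j^2d_j^{3/2},&j>K.
\end{cases}
\]
\end{lemma}

\begin{lemma}\label{lem:far}
For $j>K$ there are variables $W_j$ and events $\Omega_j$ such that $\|W_j\|_q\le C_q$, $\PP_{\theta_0}(\Omega_j^c)\le C_qj^{-q}$, and $V_j\le C\sigma_jd_je^{W_j^2}$ on $\Omega_j$.
\end{lemma}

We first show that
\begin{align}
\Big\|\sum_{j\ge J}L_j\Big\|_q\le C_q(\sqrt{d_J}+K^4).\label{tail}
\end{align}
For $J\le j\le(2+1/D)K$, Lemma \ref{lem:loss} gives $\|L_j\|_q\le C_q(\lambda_j+K^3)$. For larger $j$ we have $\sigma_jd_j\le C2^{-Dj/2}$ by \eqref{sig2}. On $\Omega_j'=\Omega_j\cap\{W_j^2\le Dj/4\}$ it follows that $L_j\le2\lambda_j+2V_j\le2\lambda_j+Ce^{-cj}$. The complement of $\Omega_j'$ has probability at most $C_rj^{-r}$ for every $r\ge2$. By Lemma \ref{lem:loss} and the Cauchy--Schwarz inequality, $\|L_j(1-1_{\Omega_j'})\|_q\le C_q(\lambda_j+j^{-2})$. Summing over $j$ gives \eqref{tail}.

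\subsection{Proof of assertion \eqref{cover}}
Let $P^*=\Pi(\Delta\ge L\given X)$. If $\theta_0\notin\hat C_{n,\gamma}$, then $L>n\hat r_{n,\gamma}^2$ and therefore $P^*\le\gamma$. So it suffices to show that $P^*>\gamma$ with probability at least $1-\gamma$. Put
\[
T=\sum_{j<J}\EX|\Delta_j-L_j|+\sum_{j\ge J}L_j.
\]
By Lemma \ref{lem:calib} and \eqref{tail},
\begin{align}
\|T\|_q\le C_q\alpha_h\sqrt{d_K},\qquad\alpha_h=2^{-h/2}+\sup_{k\ge h}k^42^{-k/2}.\label{T}
\end{align}
The sequence $\alpha_h$ is bounded and tends to zero. By Markov's inequality, $\sum_{j<J}\Delta_j\ge L-10T$ with posterior probability at least $0.9$. Posterior independence of the blocks now gives
\begin{align}
P^*\ge0.9\,\Pi(\Delta_j\ge10T\given X)\qquad\text{for every }j\ge K.\label{pval}
\end{align}

We start with small $\gamma$. Take $q=32D+10$ and $y=\gamma^{-1/q}\ge1$. By Markov's inequality there is a constant $C_1\ge1$, depending only on $D$, such that for each $j>K$ the event
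\[
T\le C_1y\sqrt{d_K},\qquad\Gamma_j\le C_1y\sqrt{d_j}
\]
has probability at least $1-\gamma$. Let $j$ be the smallest integer with $2^{(j-K)/2}\ge40C_1^2y^2$, and let $x=1/(C_1y\sqrt{d_j})$. On the event just described, $x\Gamma_j\le1$ and $xd_j/4\ge10T$. Moreover $\sigma_j\sqrt{d_j}\ge cy^{-(8D+2)}$ by \eqref{sig2}. Lemma \ref{lem:pad} and \eqref{pval} yield
\[
P^*\ge c\,(x\sqrt{d_j})(\sigma_j\sqrt{d_j})^2\ge c_0y^{-(16D+5)}=c_0\sqrt\gamma,
\]
with $c_0=c_0(D)>0$. This exceeds $\gamma$ if $\gamma<\gamma_0:=\min(c_0^2,1/2)$. Note that $\gamma_0$ does not depend on $h$.

Now let $\gamma\in[\gamma_0,1/2]$. There is a constant $C_2=C_2(D)$ such that, with probability at least $1-\gamma_0$,
\[
T\le C_2\alpha_h\sqrt{d_K},\qquad\Gamma_K\le C_2\sqrt{d_K}.
\]
Take $x=1/(10(2C_2+14)\sqrt{d_K})$. Fix $h\ge\max(7,2D+1)$ so large that $400C_2(2C_2+14)\alpha_h\le1$. On this event $xd_K/4\ge10T$, so Lemma \ref{lem:pad} and \eqref{pval} give $P^*\ge0.9^3>1/2\ge\gamma$. This proves \eqref{cover}.

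\subsection{Proof of assertion \eqref{size}}
We have
\[
\EX|\Delta-L|\le T':=\sum_{j\le K}\EX|\Delta_j-L_j|+\sum_{j>K}L_j+\sum_{j>K}V_j.
\]
The first two sums are $O_P(\sqrt{d_K})$ by Lemma \ref{lem:calib} and \eqref{tail}. For the third, let $x\ge1$. By Lemma \ref{lem:far} and Markov's inequality for fourth moments, outside an event of probability $C/K+C/x$ all the $\Omega_j$ occur and $W_j^2\le x+D(j-K)/2$ for all $j>K$. In that case \eqref{sig2} gives
\[
\sum_{j>K}V_j\le Ce^x\sqrt{d_K}\sum_{r\ge1}2^{-Dr}e^{Dr/2}\le Ce^x\sqrt{d_K}.
\]
Hence $T'=O_P(\sqrt{d_K})$.

By Markov's inequality $\Pi(|\Delta-L|>2T'/\gamma\given X)\le\gamma/2$, and so $|n\hat r_{n,\gamma}^2-L|\le2T'/\gamma$. Finally, Lemma \ref{lem:loss} and \eqref{tail} show that
\[
|L-n\mathcal R_n(\theta_0)|\le\sum_{j\le K}|L_j-R_j|+\sum_{j>K}(L_j+\lambda_j)=O_P(\sqrt{d_K}).
\]
All bounds are uniform over $\Theta_n$. Division by $n$ gives \eqref{size}.\qed

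\section{Proof of Theorem \ref{thm:neg}}\label{sec:neg}

We show that for a signal drawn from the part of $\Pi$ inside the model, the squared radius exceeds the loss by less than the testing rate. An undetectable perturbation then moves the signal out of the ball. Constants in this section may depend on $D$, $M$ and $\Pi$.

By Egorov's theorem there is a Borel set $F\subset S^D(M')$ with $\Pi(F)>0$ and
\[
e_l:=\sup_{\theta\in F}\sum_{i>l}i^{2D}\theta_i^2\to0\qquad(l\to\infty).
\]
Let $\PP$ be the joint law of $(\theta,X)$ when $\theta\sim\Pi$, and let $\bar\PP=\PP(\cdot\given\theta\in F)$. Write $\Sigma_n$ for the posterior covariance under $\Pi$. Write $\bar\theta_n$ and $\bar\Sigma_n$ for the posterior mean and covariance under $\Pi(\cdot\given F)$. As before, $Y,\mu,\hat\mu,\bar\mu$ are $X,\theta,\hat\theta_n,\bar\theta_n$ multiplied by $\sqrt n$. Put
\[
k=\lceil n^{2/(1+4D)}\rceil,\qquad k_0=n^{1/(1+2D)}=o(k).
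\]

\subsection{Choice of the subsequence}
Realize $X$ as the average of the first $n$ observations $\theta+Z^{(s)}$, with independent standard Gaussian sequences $Z^{(s)}$. Let $\mathcal F_n$ be the $\sigma$-field generated by these $n$ observations. By sufficiency, conditioning on $\mathcal F_n$ gives the posterior.

For $f\in L^2(\Pi)$ let $c_n=\cov(f(\theta),\theta\given\mathcal F_n)\in\ell^2$. Given $\mathcal F_n$, the $\mathcal F_{n+1}$-measurable variable $\langle c_n,\theta+Z^{(n+1)}\rangle$ has covariance $\|c_n\|^2$ with $f(\theta)$, and variance at most $\|c_n\|^2(1+\tr\Sigma_n)$. By the Cauchy--Schwarz inequality,
\[
\var\big(\EE(f\given\mathcal F_{n+1})\given\mathcal F_n\big)\ge\frac{\|c_n\|^2}{1+\tr\Sigma_n}.
\]
Orthogonality of martingale increments gives
\begin{align}
\sum_{n\ge N}\EE\frac{\|c_n\|^2}{1+\tr\Sigma_n}\le\EE\var(f\given\mathcal F_N).\label{mart}
\end{align}

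We use \eqref{mart} twice. First apply it to the prior $\Pi(\cdot\given F)$ and $f(\theta)=\theta_i$, and sum over $i$. Here $\tr\bar\Sigma_n\le M$, and the Bayes risk is at most the maximal risk of a projection estimator. So, with $\|\cdot\|_{HS}$ the Hilbert--Schmidt norm,
\begin{align}
\sum_{n\ge N}\bar\EE\|\bar\Sigma_n\|_{HS}^2\le(1+M)\,\bar\EE\tr\bar\Sigma_N\le CN^{-2D/(1+2D)}.\label{risk}
\end{align}
Next apply it to $\Pi$ and $f=1_F$. Then $c_n=q_n(\bar\theta_n-\hat\theta_n)$ with $q_n=\Pi(F\given X)$, and the right side of \eqref{mart} is at most one.

By averaging, every interval $[N,2N)$ contains an $n$ for which both
\begin{align}
\bar\EE\|n\bar\Sigma_n\|_{HS}^2\le Ck_0\qquad\text{and}\qquad\EE\frac{q_n^2\|\bar\mu-\hat\mu\|^2}{1+\tr\Sigma_n}\le C.\label{good}
\end{align}
From now on $n$ tends to infinity through such values. Martingale convergence gives $q_n\to1$ almost surely under $\bar\PP$. Also $\EE\tr\Sigma_n\le\int\|\theta\|^2\dd\Pi$ and $\bar\PP\le\PP/\Pi(F)$. Together with the second inequality in \eqref{risk}, this shows that under $\bar\PP$
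\begin{align}
\|\bar\mu-\hat\mu\|=O_P(1),\qquad\|\mu-\bar\mu\|=O_P(\sqrt{k_0}).\label{close}
\end{align}

\subsection{The radius does not exceed the loss}
Since $nk^{-2D}\le\sqrt k$ and $e_l\to0$, we can choose integers $l=l_n$ with $k_0\le l=o(k)$ and $nl^{-2D}e_l=o(\sqrt k)$. Let $P_l$ be the projection on the first $l$ coordinates. Under $\bar\PP$ both $\|\mu-P_l\mu\|^2$ and, by Jensen's inequality, $\|\bar\mu-P_l\bar\mu\|^2$ are $o(\sqrt k)$.

Regard $G=P_l(\bar\mu-Y)=-\bar\EE(P_lZ\given X)$ as a function of $Y_1,\ldots,Y_l$, with the other coordinates fixed. It is smooth, with bounded Jacobian $\nabla G=P_l(n\bar\Sigma_n)P_l-\mathrm{Id}_l$, and $\bar\EE\|G\|^2\le l$. The statistic $\hat L=\|G\|^2+2\dive G+l$ satisfies
\[
\|P_l(\bar\mu-\mu)\|^2-\hat L=2\big(\langle Z,G\rangle-\dive G\big)+\|P_lZ\|^2-l.
\]
The second order Stein formula \cite{St,BZ} states that for a standard normal vector $Z$ in $\mathbb R^l$, and a smooth vector field $G$ of $Z$ with bounded Jacobian,
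\[
\EE\big(\langle Z,G\rangle-\dive G\big)^2=\EE\|G\|^2+\EE\tr\big((\nabla G)^2\big).
\]
We apply it conditionally on $\theta$ and $(Z_i)_{i>l}$. By \eqref{good}, $\|P_l(\bar\mu-\mu)\|^2-\hat L$ has second moment $O(l+k_0)=o(k)$ under $\bar\PP$. In view of \eqref{close} we obtain, under $\bar\PP$,
\begin{align}
\|\mu-\hat\mu\|^2=\hat L+o_P(\sqrt k),\qquad\|(\mathrm{Id}-P_l)(\mu-\hat\mu)\|^2=o_P(\sqrt k).\label{shell}
\end{align}
Under $\bar\PP$ the conditional law of $\theta$ given $X$ is the posterior conditioned on $F$, and $q_n\to1$. Hence $\Pi(\|\mu-\hat\mu\|^2\le\hat L+\eps\sqrt k\given X)\to1$ in $\bar\PP$-probability, for every $\eps>0$. Therefore
\begin{align}
\big(n\hat r_{n,\gamma}^2-\|\mu-\hat\mu\|^2\big)_+=o_P(\sqrt k)\qquad\text{under }\bar\PP.\label{tight}
\end{align}

\subsection{The perturbation}
For $a>0$ let $\psi$ have independent coordinates, uniform on $\{\pm(a/\sqrt k)^{1/2}\}$, for $k<i\le2k$, and coordinates zero elsewhere. Then
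\begin{align}
\|\psi\|^2=a\sqrt k,\qquad\sum_ii^{2D}\psi_i^2/n\le4^Da\,k^{2D+1/2}/n.\label{psi}
\end{align}
Draw $\theta$ from $\Pi(\cdot\given F)$, independently of $\psi$. For a small fixed $a$, the signal $\theta'=\theta+\psi/\sqrt n$ belongs to $S^D(M)$, because $M'<M$. Let $\PP'$ be the law under which $X$ is generated from $\theta'$. The likelihood ratio of $(\theta,X)$ under $\PP'$ with respect to $\bar\PP$ has second moment
\begin{align}
\cosh(a/\sqrt k)^k\le e^{a^2/2}.\label{chi}
\end{align}
Hence \eqref{shell} and \eqref{tight}, which involve only $(\theta,X)$, also hold under $\PP'$. Since $\psi$ vanishes on the first $l$ coordinates, the second relation in \eqref{shell} gives $\langle\psi,\mu-\hat\mu\rangle=o_P(\sqrt k)$. Thus, under $\PP'$,
\[
n\|\theta'-\hat\theta_n\|^2=\|\mu-\hat\mu\|^2+a\sqrt k+o_P(\sqrt k)\ge n\hat r_{n,\gamma}^2+a\sqrt k+o_P(\sqrt k).
\]
So $\PP'(\theta'\in\hat C_{n,\gamma})\to0$. This probability is an average of coverage probabilities at points of $S^D(M)$, and the theorem follows.\qed

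\section{Proofs of Lemmas \ref{lem:loss}--\ref{lem:far}}\label{sec:lem}

We work in one block $B_j$ and drop the index $j$ from $d,m,p,\sigma,\eps,R,H$. Sums run over $I\in\mathcal I_j$. Put
\[
t=\sigma\eta_j,\qquad u_I=\sigma\zeta_I\eta_I',\qquad v_I=t+u_I,\qquad b_I=1/(1+v_I).
\]
The prior density of $t$, and of $u_I$ given $\zeta_I=1$, is $g(x)=2\sigma^2(\sigma+x)^{-3}$, which has mean $\sigma$. Given $v$ and $X$, the $\mu_I$ are independent with law $N((1-b_I)Y_I,(1-b_I)\mathrm{Id})$. Hence $\hat\mu_I=(1-\hat b_I)Y_I$, where $\hat b_I=\EX b_I$.

With $Q_I=\|Y_I\|^2$ and $Q=\sum Q_I$, the log-likelihood of $v$ is $\sum\ell_I(v_I)$, where
\[
\ell_I(v_I)=\frac p2\log b_I-\frac{b_IQ_I}2,\qquad2\ell_I'(v_I)=b_I^2Q_I-pb_I\ge-p.
\]
As a function of $y=1-b_I$, $2\ell_I$ has derivative at most $Q_I-p-py$. Consequently
\begin{align}
\ell_I(x')-\ell_I(x)\le(Q_I-p)_+^2/(4p)\qquad(0\le x\le x').\label{gain}
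\end{align}

We also write
\[
\nu_I=p+\lambda_I,\quad\xi_I=Q_I-\nu_I,\quad b_I^0=p/\nu_I,\quad\delta_I=b_I-b_I^0,\quad w=\sum\xi_I^2/\nu_I.
\]
Under $\PP_{\theta_0}$ the $\xi_I$ are independent and centered, with variance at most $4\nu_I$. We repeatedly use that a polynomial $f$ of degree two in Gaussian variables satisfies $\|f\|_q\le(q-1)\|f\|_2$ (Theorem 5.10 of \cite{Jan}). For instance, $\|\xi_I^2\|_q\le C_q\nu_I$ and $\|w\|_q\le C_qm$.

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:conc}
The quantity $N=\sum\delta_I^2(Q_I+\nu_I)$ satisfies $\|\EX N\|_q\le C_qH$.
\end{lemma}

\begin{proof}
Let $s_I=\max(Q_I/p,1)$. On $[0,\infty)$ the function $\ell_I$ is maximal at $v_I^*=s_I-1$. Put $\Psi=\sum(\ell_I(v_I^*)-\ell_I(v_I))$. Distinguishing the cases $Q_I\ge p$ and $Q_I<p$, and using $x-1-\log x\ge(\sqrt x-1)^2$, we find
\[
2\Psi\ge p\sum\big(b_Is_I-1-\log(b_Is_I)\big)\ge p\sum\big(\sqrt{b_Is_I}-1\big)^2\ge\frac14\sum(b_I-1/s_I)^2ps_I.
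\]
Since $|ps_I-\nu_I|\le|\xi_I|$, we also have $(1/s_I-b_I^0)^2ps_I\le\xi_I^2/\nu_I$. Thus $\sum\delta_I^2ps_I\le16\Psi+2w$. From $\nu_I\le2Q_I+\xi_I^2/\nu_I$, $Q_I\le ps_I$ and $|\delta_I|\le1$ we conclude that $N\le48\Psi+7w$.

The posterior of $v$ has density proportional to $e^{-\Psi}$ with respect to the prior. So by Jensen's inequality
\[
\EX\Psi\le\log\EX e^{\Psi}=-\log\int e^{-\Psi}\dd\Pi.
\]
Suppose that $t\le1/p$, and that $\zeta_I=1$ and $v_I^*\le u_I\le v_I^*+1/p$ for every $I$. Then $\Psi\le m$, because $\ell_I'\ge-p/2$. This event has prior probability at least $\eps^m(g(Q+1)/p)^{m+1}$. By \eqref{sig1},
\[
\EX\Psi\le m+m(j+1)^2+Cm\big(j+K+1+\log(1+Q)\big).
\]
Finally $\log(1+Q)\le\log(1+\EE Q)+Q/\EE Q$, where $\EE Q=d+\lambda_j\le d+e^{K^2}$ and $\|Q/\EE Q\|_q\le C_q$. Since $m\le j+1$, the lemma follows.
\end{proof}

The second lemma concerns the score for $t$ and the marginal likelihood of $t$. These are
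\[
U=\sum(b_I^2Q_I-pb_I),\qquad\Lambda(t)=\prod_Ie^{\ell_I(t)}\big(1-\eps+\eps F_I(t)\big),
\]
where $F_I(t)=\int_0^\infty e^{\ell_I(t+x)-\ell_I(t)}g(x)\dd x$. Put $z=(j+1)\sqrt p$, and note that $z\le Cp$. By \eqref{gain},
\begin{align}
Q_I-p\le z\quad\Longrightarrow\quad e^{\ell_I(t+x)-\ell_I(t)}\le\eps^{-1/4}\quad\text{for all }t,x\ge0.\label{quiet}
\end{align}

\begin{lemma}\label{lem:score}
There is a statistic $\Gamma\ge0$ with $\|\Gamma\|_q\le C_q\sqrt d$ such that
\begin{align}
(\log\Lambda)'(t)\ge-\Gamma/2-td\qquad(t\ge0).\label{slope}
\end{align}
If $j\le K$, then the posterior density $f$ of $t$ is at most $2\Gamma+14\sqrt d$ on $[0,d^{-1/2}]$, and $\EX|U|\le4\Gamma+52\sqrt d$.
\end{lemma}

\begin{proof}
We have $U\ge-d$. The derivative of $U$ in $t$, for fixed $u$, satisfies
\begin{align}
\dot U\ge-2\sum b_I^2Q_I\ge-2(U+d).\label{Udot}
\end{align}
Let $\phi(t)=2(\log\Lambda)'(t)=\EX(U\given t)$, and define $\Gamma=\phi(0)_-\le d$. Then
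\[
\phi'=\EX(\dot U\given t)+\tfrac12\var(U\given t,X)\ge-2(\phi+d).
\]
Hence $\phi(t)+d\ge e^{-2t}(d-\Gamma)\ge d-\Gamma-2td$, which is \eqref{slope}.

Next we bound $\Gamma$. Integration by parts and $g'\le0$ give
\[
F_I'(0)+\ell_I'(0)F_I(0)=\int_0^\infty\ell_I'(x)e^{\ell_I(x)-\ell_I(0)}g(x)\dd x\ge-g(0)=-2/\sigma.
\]
Therefore
\[
\phi(0)\ge\sum\pi_I(Q_I-p)-8m\eps/\sigma,\qquad\pi_I=\frac{1-\eps}{1-\eps+\eps F_I(0)}\in[0,1].
\]
If $Q_I-p\le z$, then $1-\pi_I\le2\eps^{3/4}$ by \eqref{quiet}. So in all cases
\[
\pi_I(Q_I-p)\ge(\lambda_I+\xi_I)1\{\lambda_I+\xi_I\le z\}-2\eps^{3/4}z.
\]
If $\lambda_I\le z/2$, the first term on the right is at least $\xi_I-2\xi_I^2/z$, because the indicator can vanish only when $\xi_I>z/2$. If $\lambda_I>z/2$, it is at least $-(\lambda_I+\xi_I)_-\ge-\xi_I^2/(4\lambda_I)$. By \eqref{sig1} we have $m(2\eps^{3/4}z+8\eps/\sigma)\le C$. It follows that
\[
\Gamma\le\Big|\sum_{I:\,\lambda_I\le z/2}\xi_I\Big|+\sum\frac{2\xi_I^2}{\max(z,\lambda_I)}+C.
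\]
The first sum has variance at most $4m(p+z)\le Cd$. The second has $L^q$-norm at most $C_qm(p/z+1)\le C_q(\sqrt p+m)\le C_q\sqrt d$. This proves the bound on $\|\Gamma\|_q$.

Now let $j\le K$, so that $1/\sigma\le\sqrt d$. On $[0,2d^{-1/2}]$ we have
\[
f'/f=\phi/2-3/(\sigma+t)\ge-\kappa,\qquad\kappa=\Gamma/2+5\sqrt d.
\]
For $t_0\le d^{-1/2}$, integration of $f$ over $[t_0,t_0+1/\kappa]$ gives $f(t_0)\le e\kappa\le2\Gamma+14\sqrt d$. Integration of $f'$ over $[0,\infty)$ gives
\begin{align}
\EX U=-2f(0)+6\,\EX(\sigma+t)^{-1}\ge-4\Gamma-28\sqrt d.\label{EU}
\end{align}
Let $f_u$ be the posterior density of $t$ given $u$. Then $f_u'/f_u=U/2-3/(\sigma+t)$ and $\int_0^\infty(U_+f_u)'\dd t\le0$. Averaging over $u$ and using \eqref{Udot}, we obtain
\[
\tfrac12\EX U_+^2\le(3/\sigma+2)\,\EX U_++2d.
\]
Hence $\EX U_+\le(\EX U_+^2)^{1/2}\le6/\sigma+4+2\sqrt d\le12\sqrt d$. Since $|U|=2U_+-U$, this and \eqref{EU} complete the proof.
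\end{proof}

\subsection{Proof of Lemma \ref{lem:loss}}
Let $\tilde L_j=\sum\|(1-b_I^0)Y_I-\mu_{0,I}\|^2$, the loss of the oracle linear estimator. Its $I$th term has mean $R_I=p(1-b_I^0)$ and variance at most $4(1-b_I^0)^2R_I\le4\min(p,R_I^2)$. This gives the second inequality of the lemma.

For the first, let $\hat\delta_I=\EX\delta_I$ and
\[
\kappa_I=\langle Z_I-b_I^0Y_I,Y_I\rangle=\langle Z_I,Y_I\rangle-p-b_I^0\xi_I.
\]
The variable $\kappa_I$ is centered, with variance at most $12\nu_I$. Expanding the square gives $L_j-\tilde L_j=\sum\hat\delta_I^2Q_I-2\sum\hat\delta_I\kappa_I$. Thus $|L_j-\tilde L_j|\le\EX N+\sum\kappa_I^2/\nu_I$, and Lemma \ref{lem:conc} applies.\qed

\subsection{Proof of Lemma \ref{lem:calib}}
Put $N'=\sum(b_I-\hat b_I)^2Q_I$, so that $\EX N'\le\EX N$. Given $v$ and $X$, the variable $\Delta_j$ has mean $\sum p(1-b_I)+N'$ and variance at most $2d+4N'$. Therefore
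\[
\EX\Big|\Delta_j-\sum p(1-b_I)\Big|\le\sqrt{2d}+1+2\EX N.
\]
The identity $b_I^2Q_I-pb_I=b_I^2\xi_I+p\delta_I+\nu_I\delta_I^2$ shows that
\[
R-\sum p(1-b_I)=\sum p\delta_I=U-\sum b_I^2\xi_I-\sum\nu_I\delta_I^2.
\]
Since $|b_I^2-(b_I^0)^2|\,|\xi_I|\le2|\delta_I\xi_I|\le\nu_I\delta_I^2+\xi_I^2/\nu_I$, we get
\[
\Big|R-\sum p(1-b_I)\Big|\le|U|+\Big|\sum(b_I^0)^2\xi_I\Big|+2N+w.
\]
The sum on the right is centered with variance at most $4d$. The result now follows from Lemmas \ref{lem:conc} and \ref{lem:score}, together with the bound $\|L_j-R\|_q\le C_q(\sqrt d+H)$ of Lemma \ref{lem:loss}.\qed

\subsection{Proof of Lemma \ref{lem:pad}}
Take $\Gamma_j=\Gamma$ from Lemma \ref{lem:score}. If $t\ge x$, then all the conditional variances $1-b_I$ are at least $x/2$. By Anderson's lemma and Chebyshev's inequality, we then have
\[
\Pi(\Delta_j<xd/4\given v,X)\le\PP(\chi_d^2<d/2)\le8/d\le0.1.
\]
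So $\Pi(\Delta_j\ge xd/4\given X)\ge0.9\,\Pi(t\ge x\given X)$. For $j=K$ the assertion follows from the bound on $f$ in Lemma \ref{lem:score}.

Let $j>K$. By \eqref{slope}, $\Lambda(t')\ge e^{-x\Gamma-2}\Lambda(t)$ whenever $t\le x\le t'\le2x$. Hence
\[
\Pi(t\ge x\given X)\ge\alpha\,\Pi(t<x\given X),\qquad\alpha=e^{-x\Gamma-2}\,\Pi(x\le t\le2x)\le1,
\]
and so $\Pi(t\ge x\given X)\ge\alpha/2$. Both $\sigma$ and $x$ are at most $d^{-1/2}$. Therefore $\Pi(x\le t\le2x)\ge xg(2x)\ge\frac2{27}x\sigma^2d^{3/2}$.\qed

\subsection{Proof of Lemma \ref{lem:far}}
Let $W=W_j=(Q-d)/\sqrt d$ and $\Omega_j=\{\max_I(Q_I-p)\le z\}$. Since $\lambda_j\le\sqrt d\le z/2$, we have $\|W\|_q\le C_q$. For the same reason $\PP_{\theta_0}(\Omega_j^c)\le\sum\PP_{\theta_0}(\xi_I>z/2)\le C_rm(j+1)^{-r}$ for every $r\ge2$.

Suppose that $\Omega_j$ occurs, and write $\ell=\sum\ell_I$. By \eqref{quiet} we have $\EX(u_I\given t)\le2\eps^{3/4}\sigma$, and
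\[
c\le(1-\eps)^m\le\Lambda(t)e^{-\ell(t)}\le(1+\eps^{3/4})^m\le C.
\]
Inequality \eqref{gain}, applied with $(Q,d)$ in place of $(Q_I,p)$, gives $\ell(t)-\ell(0)\le W^2/4$ for all $t$. On the other hand $2\ell'(t)\ge-|W|\sqrt d-td$. So $\ell(t)-\ell(0)\ge-|W|/2-1/4$ for $t\le\sigma\le d^{-1/2}$, and this range has prior probability $3/4$. Consequently $\EX t$, and hence every $\EX v_I$, is at most $C\sigma e^{W^2/4+|W|/2}$. Finally, as $1-b_I\le\min(v_I,1)$,
\[
V_j=\sum\EX\big(p(1-b_I)+(1-b_I)^2Q_I\big)\le(d+Q)\max_I\EX v_I\le C\sigma de^{W^2}.
\]
This proves the lemma.\qed

\section{Appendix}\label{sec:app}
We use the number $k_*=k_*(\beta,M)$ defined by $k_*^{1+2\beta}=nM(1+\beta)(1+2\beta)/\beta$. It satisfies $\rho_n(\beta,M)=\beta k_*/((1+\beta)n)$.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:unknown}}
Take $h$ from Theorem \ref{thm:general} and $A=2^{(h+1)(2D+1/2)}$. Suppose that $M\ge1$ and $\omega_{K+1}\ge AM$. In Theorem \ref{thm:main} this holds for all $n$. In Theorem \ref{thm:unknown}, where we may assume $M\ge1$, it holds for all large $n$. By the maximality of $K$,
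\[
1\le nM<2^{(K-h)(2D+1/2)}.
\]
Hence $K>h$ and $nM\le e^{K^2}$. For $\theta\in S^D(M)$ we get $n\sum_{i\ge2^{K-h}}\theta_i^2\le nM2^{-2D(K-h)}\le2^{(K-h)/2}$. Thus $S^D(M)\subset\Theta_n$, and (i) follows from \eqref{cover}. In the same way $S^\beta(M')\subset\Theta_n$ for all $\beta>D$ and $M'>0$, once $n$ is large.

To bound $\mathcal R_n$ over $S^\beta(M')$, take $k_*=k_*(\beta,M')$ and the weights $c_I=(1-(\min I/k_*)^\beta)_+$. The cells with $c_I>0$ have length $o(k_*)$, uniformly. A Riemann sum approximation gives
\[
\sup_{\theta\in S^\beta(M')}\mathcal R_n(\theta)\le M'k_*^{-2\beta}+(1+o(1))\frac{k_*}n\int_0^1(1-x^\beta)^2\dd x=(1+o(1))\rho_n(\beta,M').
\]
By \eqref{omega}, $2^{K(D+1/2)}\le n\omega_0$, so $K=O(\log n)$. In both theorems we therefore have $\omega_K=n^{o(1)}$. By \eqref{K} it follows that $\tau_n=o(\rho_n(\beta,M'))$ for $\beta<2D$, while $\rho_n(\beta,M')=O(n^{-4D/(1+4D)})$ for $\beta\ge2D$. Assertions (ii) and (iii), and their versions in Theorem \ref{thm:unknown}, now follow from \eqref{size}.\qed

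\subsection{Proof of Proposition \ref{prop:lower}}
(a) Choose $M_1<M$ such that $\rho_n(\beta,M_1)/\rho_n(\beta,M)>1-\eps$, and let $k_*=k_*(\beta,M_1)$. Draw the $\theta_i$ independently from $N(0,n^{-1}((k_*/i)^\beta-1)_+)$. Then $\sum_ii^{2\beta}\theta_i^2$ has mean $M_1+o(1)$ and variance $O(1/k_*)$, so $\theta\in S^\beta(M)$ with probability tending to one.

The posterior is Gaussian with variances $n^{-1}(1-(i/k_*)^\beta)_+$. Under it, the squared distance of $\theta$ to the posterior mean has expectation $(1+o(1))\rho_n(\beta,M_1)$ and variance at most $2k_*/n^2=o(\rho_n(\beta,M_1)^2)$. By Anderson's lemma, balls of squared radius at most $(1-\eps)\rho_n(\beta,M)$ have uniformly vanishing posterior probability. In this Bayesian model the random ball covers $\theta$ with probability at least $1-\gamma-o(1)$. So its squared radius exceeds $(1-\eps)\rho_n(\beta,M)$ with probability at least $1-\gamma-o(1)$, which gives (a).

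(b) Take $\psi$ as in Section \ref{sec:neg}, now with $k=\lfloor(nM)^{2/(1+4D)}\rfloor$. Choose $a\le4^{-D}$ so small that $(e^{a^2/2}-1)^{1/2}\le1-2\gamma$. By \eqref{psi}, $\psi/\sqrt n\in S^D(M)$. By \eqref{chi}, the mixture of the laws $\PP_{\psi/\sqrt n}$ is within total variation distance $1/2-\gamma$ of $\PP_0$. Hence, with $\PP_0$-probability at least $1/2-\gamma-o(1)$, the ball contains both $0$ and one of the possible values of $\psi/\sqrt n$. On this event $4r_n^2\ge a\sqrt k/n$.\qed

\end{document}
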